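\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{moore}{Moore's Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand\Om{\Omega}
\newcommand\del{\partial}
\newcommand\vp{\varphi}
\newcommand\si{s^{-1}}
\newcommand\ot{\otimes}
\newcommand\Hom{\operatorname{Hom}}
\renewcommand\H{\operatorname{H}}

\begin{document}
\title{Cubes and the comultiplicative Moore theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Equivariant cohomology, strongly homotopy morphism, module coalgebra}
\subjclass[2020]{Primary: 55R20; Secondary: 16E45, 55N91, 57T05}

\begin{abstract}
We give a short proof of Hess's comultiplicative enrichment of Moore's theorem
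on the homology of $E\times_GY$. When strongly homotopy-comultiplicative maps
are written in terms of cubes, the required homotopies come from one product
formula, with no need for operads, a lifting theorem or a free Hopf algebra.

The earlier arguments use a compatibility condition that is missing from the
statement. We show by example that it cannot be omitted if the model carries its
quotient comultiplication. We then obtain the theorem without this condition,
from the same formula, for a corrected comultiplication.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G$ be a topological group, $E$ the total space of a principal right
$G$-bundle, and $Y$ a left $G$-space. The Eilenberg--Zilber map is associative
and comultiplicative. It therefore makes $C_*G$ a chain Hopf algebra, over which
$C_*E$ and $C_*Y$ are module coalgebras, and it induces a coalgebra map
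\[
q:C_*E\ot_{C_*G}C_*Y\longrightarrow C_*(E\times_GY).
\]
Moore \cite{moore} showed that $q$ becomes an equivalence when the tensor
product is derived.

\begin{moore}
If $N'\to C_*E$ is a quasi-isomorphism of right $C_*G$-modules and $N'$ is
semifree, then the induced map $N'\ot_{C_*G}C_*Y\to C_*(E\times_GY)$ is a
quasi-isomorphism.
\end{moore}

To compute cup products, one would like to replace $C_*G$ and $C_*E$ by small
models, along maps that are comultiplicative only up to strong homotopy
(\emph{DCSH-maps}). Hess \cite[Theorem 5.1]{hess} considers a multiplicative
DCSH quasi-isomorphism $\theta:H\to C_*G$ and a DCSH-resolution
$\vp:M\to C_*E$ over $H$. Assuming that $G$ and $H$ are connected and that $H$
is free as a graded algebra, she states that there is a DCSH quasi-isomorphism
\[
M\ot_HC_*Y\xrightarrow{\ \simeq\ }C_*(E\times_GY),
\]
and hence an isomorphism of graded algebras
$\H^*\big((M\ot_HC_*Y)^\sharp\big)\cong\H^*(E\times_GY)$.

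This statement needs one precaution. The comultiplication that \cite{hess}
defines on a tensor product over $H$ is the quotient one, and it requires both
factors to be $H$-module coalgebras. Moreover, the proof applies
\cite[Theorem 2.6]{hess} to the identity of $C_*G$, and thus takes for granted
that this identity is a DCSH-map of bimodules, with respect to $\theta$ on the
left. It would follow that $C_*Y$ is an $H$-module coalgebra whose identity is a
DCSH-module map with respect to $\theta$. When this last condition holds we say
that $\theta$ is \emph{compatible} with $Y$. A strict map of Hopf algebras is
compatible with every $Y$.

In this paper we prove the following, with no connectivity or freeness
hypotheses.
\begin{enumerate}
\item If $\theta$ is compatible with $Y$, Hess's conclusion holds for the
quotient comultiplication (Theorem \ref{thm:compatible}). This covers every case
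that the earlier arguments reach.
\item For arbitrary $\theta$, the conclusion holds for an $A_\infty$-coalgebra
structure on $M\ot_HC_*Y$ that is built from $M$, $\theta$ and $C_*Y$ alone and
specializes to the quotient structure in case (1) (Theorem \ref{thm:general}).
\item The correction in (2) is necessary. Under the hypotheses of
\cite[Theorem 5.1]{hess}, the quotient comultiplication can be well defined and
yet give the wrong cohomology algebra (Proposition \ref{prop:example}).
\end{enumerate}

The idea is to record a DCSH-map $\vp:M\to N$ as a sequence of chain maps
$\Phi_n:M\to N^{\ot n}\ot J^{\ot(n-1)}$, where $J$ is the cochain algebra of the
interval. Hess's conditions on $\theta$ and $\vp$ then say that each $\Theta_n$
is an algebra map and each $\Phi_n$ a module map, and the DCSH-map we want is
\[
m\ot y\longmapsto\Phi_n(m)\cdot y_n.
\]
In case (1), $y_n$ is the $n$th cube of the identity of $C_*Y$. In case (2), we
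adjoin the $y_n$ to $C_*Y$ as extra coordinates, which leaves its homotopy type
unchanged.

\subsection*{Related work}
The proof in \cite{hess} uses the operadic description of DCSH-maps from
\cite{hps}, a long lifting argument \cite[Theorem 3.4 and Section 4]{hess}, and
a bar resolution. The shortest earlier argument we know is in Hess's preprint
\cite[Theorem 1.1.2]{hess06}. It needs neither lifting nor freeness, but it
applies the operadic tensor product theorem twice, compares two bar resolutions,
and makes the same tacit assumption. The map in our Theorem \ref{thm:compatible}
is Hess's tensor product of DCSH-module maps \cite[Theorem 2.6]{hess}, used
once; in cubical terms its existence is a one-line check. We use no result of
these papers, only their definitions.

Versions of the theorem for the bar resolution are due to F\'elix, Halperin and
Thomas \cite[Theorem 5.1]{fht} and to Neisendorfer
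\cite[Theorem 12.12.1]{neisendorfer}. Homotopies of algebra maps were used to
treat products on differential Tor by Munkholm \cite{munkholm}, and coproducts
on bar constructions by Menichi \cite{menichi}.

The parametrization of strongly homotopy maps by cubes is classical \cite{bv}.
Our product of cubes is a reading of the diagonal of \cite{hpst}, and Franz
\cite[Remark 4.2]{franz} also relates such tensor products to cubes. The tower
in Section \ref{sec:general} is a dual form of the $W$-construction of Boardman
and Vogt \cite{bv}, and Lemma \ref{lem:transfer} is a variant of Kadeishvili's
inductive transfer \cite{kadeishvili}.

\subsection*{Notation and conventions}
\begin{itemize}
\item We work over a commutative ring $\Bbbk$ and follow the Koszul sign rule.
The $\Bbbk$-dual is marked by $\sharp$, desuspension by $\si$, and the iterated
comultiplication with $n$ outputs by $\Delta^{(n)}$. Hopf algebras need not have
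antipodes.
\item $C_*$ denotes normalized singular or normalized cubical chains.
\item A \emph{module coalgebra} is a chain coalgebra with an action of a chain
Hopf algebra, such that the action map is a coalgebra map.
\item An $H$-module $M$ is \emph{semifree} if it is the union of submodules
$0=M(-1)\subseteq M(0)\subseteq\cdots$ whose successive quotients are free on
cycles. In that case $M\ot_H-$ and $\Hom_H(M,-)$ are exact and preserve
quasi-isomorphisms. Every module receives a quasi-isomorphism from a semifree
one. See \cite[\S6]{rht}.
\item Numbered references to \cite{hess} are to the arXiv version.
\end{itemize}

\section{DCSH-maps as cubes}\label{sec:cubes}

We first recall the definitions of \cite{gm} and \cite{hess}, then translate
them into statements about chain maps.

For a chain coalgebra $D$, let $\Om D=\prod_{n\ge1}(\si D)^{\ot n}$, with the
concatenation product and the differential $d+\delta$. Here $d$ is the internal
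differential and $\delta$ is the derivation given by
$\delta\si=(\si\ot\si)\Delta$. Algebra maps and derivations on such a product
are understood to be extended from length one.

\begin{defn}\label{defn:dcsh}
A \emph{DCSH-map} $\vp:B\to D$ is a chain algebra map $\Om B\to\Om D$.
Equivalently, it is a family of maps $\vp_n:B\to D^{\ot n}$ of degree $n-1$, for
$n\ge1$, whose desuspensions $t_n:B\to(\si D)^{\ot n}$ satisfy
\begin{equation}\label{eqn:twisting}
dt_n+t_nd+\delta t_{n-1}=\sum_{0<i<n}(t_i\ot t_{n-i})\Delta\qquad(t_0=0).
\end{equation}
It is \emph{strict} if $\vp_n=0$ for $n\ge2$, and a \emph{quasi-isomorphism} if
$\vp_1$ is one.
\end{defn}

\begin{defn}[{\cite[Remarks 2.2 and 2.5, Definition 3.2]{hess}}]
Let $\theta:H\to K$ be a DCSH-map of chain Hopf algebras. A DCSH-map
$\vp:M\to N$ from a right $H$-module coalgebra to a right $K$-module coalgebra
is a \emph{DCSH-module map} with respect to $\theta$ if
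\begin{equation}\label{eqn:module}
\vp_n(ma)=\sum_{i_1+\dots+i_k=n}\pm
(\Delta^{(i_1)}\ot\cdots\ot\Delta^{(i_k)})\vp_k(m)\cdot
(\theta_{i_1}\ot\cdots\ot\theta_{i_k})\Delta^{(k)}(a)
\end{equation}
for all $m\in M$, $a\in H$ and $n\ge1$, where the $i_j$ are positive. Left
modules are treated in the same way, with $\theta$ in the first factor.

The map $\theta$ is \emph{multiplicative} if \eqref{eqn:module} holds for
$\vp=\theta$, with $\theta_1(1)=1$ and $\theta_n(1)=0$ for $n\ge2$. A
\emph{DCSH-resolution} is a DCSH-module map that is a quasi-isomorphism and has
semifree source.
\end{defn}

\begin{rmk}\label{rmk:normalized}
We use the full comultiplication because $C_*E$ and $C_*Y$ are not connected
coalgebras. Maps of reduced cobar constructions, as in \cite{gm}, are the
families for which $\vp_1$ preserves the counit $\varepsilon$ and the
coaugmentation, while the higher $\vp_n$ kill the coaugmentation, land in
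$(\ker\varepsilon)^{\ot n}$, and vanish on each given element for large $n$. The
right side of \eqref{eqn:module} inherits these properties from $\vp$ and
$\theta$. Theorem \ref{thm:compatible} and Proposition \ref{prop:example}
therefore hold in that convention too.
\end{rmk}

Let $J$ be the normalized cochain algebra of the interval. It has a basis
$e_0,e_1,u$, in degrees $0,0,-1$, with
\[
e_0^2=e_0,\qquad e_1^2=e_1,\qquad e_0u=u=ue_1,\qquad de_1=u=-de_0,
\]
and all other products of basis elements zero. Its unit is $e_0+e_1$. For
$c\in\{0,1\}$, \emph{evaluation at $c$} is the chain algebra map $J\to\Bbbk$
that sends $e_c$ to $1$ and the other basis elements to $0$.

For a chain coalgebra $D$, put
\[
D^{[n]}=D\ot J\ot D\ot\cdots\ot J\ot D\qquad(n\text{ copies of }D).
\]
For $0<i<n$ there are chain maps
\[
\del_i^0,\ \del_i^1:D^{[n]}\to D^{[i]}\ot D^{[n-i]},
\qquad\Delta_i:D^{[n-1]}\to D^{[i]}\ot D^{[n-i]}.
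\]
The \emph{faces} $\del_i^c$ evaluate the $i$th copy of $J$ at $c$, and
$\Delta_i$ applies $\Delta$ to the $i$th copy of $D$. An element of $D^{[n]}$
has one component for each word of length $n-1$ in $e_0,e_1,u$. It is determined
by its faces and its \emph{top component}, the one on $u\cdots u$. Prefixing one
more $u$ and reading $u$ as $\si$, we regard the top component as an element of
$(\si D)^{\ot n}$. This fixes all signs.

\begin{lem}\label{lem:cubes}
Taking top components identifies the families of chain maps
$\Phi_n:B\to D^{[n]}$ that satisfy
\begin{equation}\label{eqn:faces}
\del_i^0\Phi_n=\Delta_i\Phi_{n-1},\qquad
\del_i^1\Phi_n=(\Phi_i\ot\Phi_{n-i})\Delta\qquad(0<i<n)
\end{equation}
with the DCSH-maps $\vp:B\to D$.
\end{lem}

\begin{proof}
Given any linear maps $\vp_n$, the relations \eqref{eqn:faces} force the
component of $\Phi_n$ on a word to be as follows. Cut the word at its letters
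$e_1$ into $r$ blocks, and apply $\Delta^{(r)}$. For a block with $k$ letters
$u$, apply $\vp_{k+1}$ to the corresponding factor. Then apply $\Delta$ once at
the position of each letter $e_0$. By coassociativity, this rule does satisfy
\eqref{eqn:faces}.

If $\Phi_1,\dots,\Phi_{n-1}$ are chain maps, every face of $d\Phi_n-\Phi_nd$
vanishes. Its top component vanishes exactly when \eqref{eqn:twisting} holds:
the words with a single $e_0$ contribute $\delta t_{n-1}$, and those with a
single $e_1$ contribute the right side.
\end{proof}

We write $\Phi,\Theta,\Lambda$ for the families corresponding to
$\vp,\theta,\lambda$. For a strict map, $\Phi_n$ is $\Delta^{(n)}\vp_1$ with the
unit of $J$ inserted everywhere.

A coalgebra map $B\ot D\to C$ induces a product
$B^{[n]}\ot D^{[n]}\to C^{[n]}$, computed factor by factor with the
multiplication of $J$. In particular, if $K$ is a chain Hopf algebra and $N$ is
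a $K$-module coalgebra, then $K^{[n]}$ is a chain algebra and $N^{[n]}$ is a
module over it. The essential observation is that
\begin{equation}\label{eqn:key}
\text{the maps }\del_i^0,\ \del_i^1\text{ and }\Delta_i
\text{ preserve these products,}
\end{equation}
since evaluations are algebra maps and $B\ot D\to C$ is a coalgebra map.
Consequently, if $\Phi$ and $\Psi$ satisfy \eqref{eqn:faces}, so does
$b\ot c\mapsto\Phi_n(b)\cdot\Psi_n(c)$.

\begin{lem}\label{lem:module}
A DCSH-map $\theta$ is multiplicative if and only if every
$\Theta_n:H\to K^{[n]}$ is a map of unital algebras. A DCSH-map $\vp$ is a
DCSH-module map with respect to $\theta$ if and only if
$\Phi_n(ma)=\Phi_n(m)\cdot\Theta_n(a)$ for all $n$, and likewise for left
modules.
\end{lem}

\begin{proof}
As functions of $m\ot a$, both $\Phi_n(ma)$ and $\Phi_n(m)\cdot\Theta_n(a)$
satisfy \eqref{eqn:faces}. By Lemma \ref{lem:cubes}, the two families agree if
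and only if their top components do. The only factorizations of $u$ into basis
elements are $e_0u$ and $ue_1$. So the top component of the product pairs each
word in $e_0,u$ for $\Phi$ with the complementary word in $u,e_1$ for $\Theta$,
and this gives the right side of \eqref{eqn:module}. The same argument applies
to $\vp=\theta$, to units and to left modules.
\end{proof}

\section{The enriched Moore theorem for the quotient coalgebra}

We now prove the theorem in the setting of the earlier arguments. Here and in
the next section, we write
\[
K=C_*G,\qquad N=C_*E,\qquad L=C_*Y,\qquad C=C_*(E\times_GY).
\]
We fix a multiplicative DCSH quasi-isomorphism $\theta:H\to K$ and a
DCSH-resolution $\vp:M\to N$ with respect to $\theta$. We let $H$ act on $L$
through $\theta_1$, and put
\[
X=M\ot_HL,\qquad f:X\to C,\quad f(m\ot y)=q(\vp_1(m)\ot y).
\]
The map $q$ induces products $N^{[n]}\ot_{K^{[n]}}L^{[n]}\to C^{[n]}$.

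\begin{lem}\label{lem:additive}
The map $f$ is a chain homotopy equivalence.
\end{lem}

\begin{proof}
Since $M$ is $H$-semifree, $M\ot_HK$ is $K$-semifree, and
$1\ot\theta_1:M\to M\ot_HK$ is a quasi-isomorphism. Its composite with
$m\ot k\mapsto\vp_1(m)k$ is $\vp_1$, so $M\ot_HK\to N$ is a quasi-isomorphism.
By Moore's Theorem, so is $f$.

If $W$ is an acyclic complex, then $\Hom(C,W)$ and
$\Hom(X,W)\cong\Hom_H(M,\Hom(L,W))$ are acyclic, because $C$ and $L$ are free
and bounded below. Taking for $W$ the cone of $f$, we find that $\Hom(W,W)$ is
acyclic. Hence $W$ is contractible.
\end{proof}

Recall that $\theta$ is \emph{compatible} with $Y$ if $L$ is an $H$-module
coalgebra and there is a DCSH-module map $\lambda:L\to L$ with respect to
$\theta$ such that $\lambda_1=1_L$. If $\theta$ is strict, the strict identity
serves as $\lambda$.

\begin{thm}\label{thm:compatible}
Suppose that $\theta$ is compatible with $Y$, and give $M\ot_HC_*Y$ the quotient
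coalgebra structure. Then $f$ is the linear part of a DCSH quasi-isomorphism
$M\ot_HC_*Y\to C_*(E\times_GY)$, and $f^\sharp$ induces an isomorphism of graded
algebras
\[
\H^*(E\times_GY)\cong\H^*\big((M\ot_HC_*Y)^\sharp\big).
\]
\end{thm}

\begin{proof}
Put $F_n(m\ot y)=\Phi_n(m)\cdot\Lambda_n(y)\in C^{[n]}$. By \eqref{eqn:key},
these chain maps satisfy \eqref{eqn:faces} on $M\ot L$. They descend to $X$,
because Lemma \ref{lem:module} gives
\[
F_n(ma\ot y)=\Phi_n(m)\cdot\Theta_n(a)\cdot\Lambda_n(y)=F_n(m\ot ay).
\]
They therefore form a DCSH-map with $F_1=f$. Its second component is a homotopy
between $\Delta f$ and $(f\ot f)\Delta$, so Lemma \ref{lem:additive} completes
the proof.
\end{proof}

\begin{rmk}
In both applications in \cite{hess}, the Hopf algebra map is strictly
comultiplicative (for Szczarba's map, see \cite{franz2}). With trivial higher
homotopies, it is covered by Theorem \ref{thm:compatible} or its simplicial
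version (Remark \ref{rmk:simplicial}).
\end{rmk}

\section{Arbitrary multiplicative DCSH-maps}\label{sec:general}

When no $\Lambda$ exists, we enlarge $L$ by treating the elements $\Lambda_n(y)$
as unknowns. The argument above applies to the enlarged object, and we then
transfer the result back to $X$.

\subsection{A tower of module coalgebras}
For $n\ge1$, define the complex
\[
R_n=\Big\{(y_1,\dots,y_n)\in\prod_{k\le n}L^{[k]}\ \Big|\
\del_i^0y_k=\Delta_iy_{k-1}\text{ for }0<i<k\le n\Big\}.
\]
By \eqref{eqn:key} and \eqref{eqn:faces}, the formula
$a\cdot(y_k)=(\Theta_k(a)\cdot y_k)$ makes $R_n$ a left $H$-module. Forgetting
the last coordinate gives a tower of $H$-modules with $R_1=L$.

\begin{lem}\label{lem:tower}
\begin{enumerate}
\item Each $R_n$ is $\Bbbk$-free, and $R_n\to R_{n-1}$ is surjective, with
kernel contractible over $\Bbbk$.
\item The formula $\Delta(y)=(\del_k^1y_{k+l})_{k\le i,\,l\le j}$ defines
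$H$-linear chain maps $R_{i+j}\to R_i\ot R_j$. They are coassociative and
commute with the projections of the tower.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The components of the $y_k$ on words without $e_0$ can be chosen freely. As
in Lemma \ref{lem:cubes}, each other component is obtained by deleting the
letters $e_0$ and applying $\Delta$ at their positions. Thus
$R_n\cong\bigoplus_{k\le n}L^{\ot k}\ot J_0^{\ot(k-1)}$ as a graded module,
where $J_0$ is spanned by $e_1$ and $u=de_1$. The kernel of $R_n\to R_{n-1}$ is
the complex $L^{\ot n}\ot J_0^{\ot(n-1)}$, which is contractible because $J_0$
is.

(2) By freeness, $R_i\ot R_j$ consists of the families in
$\prod_{k\le i,\,l\le j}L^{[k]}\ot L^{[l]}$ that satisfy the defining equations
in each tensor factor. The family $\Delta(y)$ does so, since $\del^1$ commutes
with $\del^0$ and $\Delta$ applied at other positions. Linearity over $H$ is the
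identity
\[
\del_k^1\big(\Theta_{k+l}(a)\cdot y_{k+l}\big)
=(\Theta_k\ot\Theta_l)\Delta(a)\cdot\del_k^1y_{k+l}.
\]
Both iterated comultiplications evaluate the same two copies of $J$ at $1$, so
they agree. Compatibility with the projections is clear.
\end{proof}

Put $Q_n=M\ot_HR_n$, so that $Q_1=X$. The comultiplications of $M$ and of the
tower are $H$-linear, so they induce coassociative chain maps
$\Delta:Q_{i+j}\to Q_i\ot Q_j$.

The projection $Q_n\to Q_{n-1}$ splits as a map of graded modules, since $M$ is
free as a graded $H$-module. Its kernel is $Z_n=M\ot_HV$, where $V$ is the
kernel in Lemma \ref{lem:tower}(1). The complex
$\Hom(Z_n,W)\cong\Hom_H(M,\Hom(V,W))$ is acyclic for every $W$, so $Z_n$ is
contractible. The projection therefore splits as a chain map, and
\begin{equation}\label{eqn:split}
Q_n\cong X\oplus Z_2\oplus\cdots\oplus Z_n
\end{equation}
as a tower of complexes.

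We form the cobar construction of the tower,
\[
A=\prod_{r\ge1}A^r,\qquad A^r=\varprojlim_n\,(\si Q_n)^{\ot r},
\]
and call $r$ the \emph{length}. The derivation $\delta$ is computed at stage $n$
from stage $2n$, using $\Delta:Q_{2n}\to Q_n\ot Q_n$. With concatenation and the
differential $d+\delta$, this makes $A$ a chain algebra.

\subsection{Return to the small model}
Put $T^r=(\si X)^{\ot r}$ and $T=\prod_{r\ge1}T^r$. An
\emph{$A_\infty$-coalgebra structure} on $X$ is a derivation $b$ of $T$ of
degree $-1$, with linear part $d$, such that $b^2=0$. Its quadratic part is the
\emph{comultiplication}. As in Definition \ref{defn:dcsh}, a DCSH-map $X\to C$
is a chain algebra map $(T,b)\to\Om C$.

Choose chain sections $\sigma_n:X\to Q_n$ that commute with the projections.
They embed $T$ in $A$ as a graded subalgebra, and $A^r=T^r\oplus W^r$ as
complexes under $d$, where $W^r$ is the kernel of the projection $A^r\to T^r$.
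By \eqref{eqn:split}, $W^r$ is a product of tensor products each having a
contractible factor. Hence $W^r$ is contractible.

\begin{lem}\label{lem:transfer}
There are an $A_\infty$-coalgebra structure $b$ on $X$, with comultiplication
\begin{equation}\label{eqn:corrected}
X\xrightarrow{\ \sigma_2\ }Q_2\xrightarrow{\ \Delta\ }X\ot X,
\end{equation}
and a chain algebra map $g:(T,b)\to A$ whose linear part is the inclusion.
\end{lem}

\begin{proof}
Start with $b=d$ and with $g$ the inclusion. Suppose that the error
$\omega=(d+\delta)g-gb$ sends $T^1$ into length $\ge r$, as it does initially
for $r=2$. Let $\omega_r:T^1\to A^r$ be its part of length $r$. Since $\omega$
is a derivation along $g$, it sends $T^k$ into length $\ge r+k-1$. On $T^1$, the
left side of the identity
\[
(d+\delta)\omega+\omega b=-gb^2
\]
therefore has length $\ge r$, with part of length $r$ equal to
$d\omega_r+\omega_rd$. This part takes values in $T^r$, because $g$ is the
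inclusion modulo terms of greater length.

The $W^r$-component of $\omega_r$ is thus a cycle in $\Hom(T^1,W^r)$, and so
equals $dh-hd$ for some $h:T^1\to W^r$. On $T^1$, subtract $h$ from $g$, and add
the $T^r$-component of $\omega_r$ to $b$. The new error sends $T^1$ into length
$\ge r+1$. In the limit $(d+\delta)g=gb$, and $b^2=0$ because $g$ is injective.
The first step has $\omega_2=\delta|_{T^1}$, which gives \eqref{eqn:corrected}.
\end{proof}

Neither $E$ nor $\vp$ has been used in this construction. Any two choices of
$\sigma_2$ are homotopic, so the product that \eqref{eqn:corrected} induces on
$\H^*(X^\sharp)$ is canonical. Of the family $\theta$, it involves only
$\theta_1$ and $\theta_2$.

\begin{thm}\label{thm:general}
Let $G$ be a topological group, $E$ the total space of a principal right
$G$-bundle, and $Y$ a left $G$-space. Let $\theta:H\to C_*G$ be any
multiplicative DCSH quasi-isomorphism, and $\vp:M\to C_*E$ a DCSH-resolution
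with respect to $\theta$. Give $M\ot_HC_*Y$ the structure of Lemma
\ref{lem:transfer}. Then $f$ is the linear part of a DCSH quasi-isomorphism
\[
M\ot_HC_*Y\xrightarrow{\ \simeq\ }C_*(E\times_GY),
\]
and $f^\sharp$ induces an isomorphism of graded algebras
$\H^*(E\times_GY)\cong\H^*\big((M\ot_HC_*Y)^\sharp\big)$. If $\theta$ is
compatible with $Y$, the structure can be taken to be the strictly coassociative
quotient structure.
\end{thm}

\begin{proof}
Define chain maps
\[
F_n:Q_n\to C^{[n]},\qquad
F_n\big(m\ot(y_1,\dots,y_n)\big)=\Phi_n(m)\cdot y_n.
\]
They are well defined by Lemma \ref{lem:module}. By \eqref{eqn:key} they satisfy
\eqref{eqn:faces}, where the first relation involves the projection
$Q_n\to Q_{n-1}$ and the second involves $\Delta:Q_n\to Q_i\ot Q_{n-i}$. As in
Lemma \ref{lem:cubes}, their top components $t_n$ then satisfy
\eqref{eqn:twisting}.

The $t_n$ thus define a chain algebra map $\tau:A\to\Om C$. Its component
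$A^r\to(\si C)^{\ot n}$ is the finite sum of the maps
$t_{n_1}s\ot\cdots\ot t_{n_r}s$ with $n_1+\dots+n_r=n$, computed at stage $n$.
The composite $\tau g$ is a DCSH-map with linear part $F_1=f$, and Lemma
\ref{lem:additive} applies as before.

In the compatible case, $y\mapsto(\Lambda_1y,\dots,\Lambda_ny)$ is an $H$-linear
section $L\to R_n$ that commutes with $\Delta$. For the resulting $\sigma_n$ we
have $\delta T\subseteq T$. We may then take $g$ to be the inclusion and
$b=d+\delta$, which is the cobar differential of the quotient coalgebra.
\end{proof}

\begin{rmk}\label{rmk:simplicial}
Topology has entered only through $q$ and Moore's Theorem. Theorems
\ref{thm:compatible} and \ref{thm:general} therefore also hold for a simplicial
group $G$, a principal twisted cartesian product $E$ and a simplicial $G$-set
$Y$, which is the setting of \cite[Theorem 5.2]{hess}.
\end{rmk}

\section{An example with the wrong quotient comultiplication}

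This section is not needed for the proofs above. It shows that the quotient
comultiplication cannot be kept in Theorem \ref{thm:general}. We use normalized
singular chains over $\mathbb Q$.

\begin{prop}\label{prop:example}
There are $G,E,Y,\theta,\vp$ satisfying the hypotheses of
\cite[Theorem 5.1]{hess}, with $\theta_1$ a map of Hopf algebras, such that the
quotient comultiplication gives $\H^*\big((M\ot_HC_*Y)^\sharp\big)$ a class of
degree $1$ with nonzero square. This algebra is not the rational cohomology of
any space.
\end{prop}

\begin{proof}
Let $\mathsf F$ be Milnor's free simplicial group functor, and let
$G=|\mathsf F(S^1\vee S^1)|$. This is a connected topological group equivalent
to the loop space of $S^2\vee S^2$ \cite{milnor}. By \cite{bs}, $\H_*G$ is the
free algebra on the classes of the two generating loops $x,z\in C_1G$. Let $G$
act on $Y=|\mathsf FS^1|$ through the homomorphism that collapses the circle
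$z$.

Let $E\to S^2$ be the principal $G$-bundle for which
$\pi_2S^2\cong\pi_2(E,G)\to\pi_1G$ sends a generator to $[z]$. Represent this
generator by a singular $2$-simplex $\tilde v$ of $E$ whose zeroth face is $z$
and whose other faces are constant at $1\in G$. Then $x,z,\tilde v$ are
primitive, and $d\tilde v=z$.

Let $H=\mathbb Q\langle x,z\rangle$, with primitive generators of degree $1$ and
zero differential. Extend $H$ to the semifree $H$-module coalgebra
$M=H\oplus vH$ by
\[
|v|=2,\qquad dv=z,\qquad\Delta v=v\ot1+1\ot v+x\ot x.
\]

For a chain $c$, let $c_i$ be the element of $K^{[n]}$ or $N^{[n]}$ with $c$ in
the $i$th copy of $K$ or $N$ and $1$ everywhere else. Let $p_i$ be $e_0$ in the
$i$th copy of $J$, and put
\[
w_n=\sum_{1\le i<j\le n}x_ix_j\,(1-p_ip_{i+1}\cdots p_{j-1})\in K^{[n]}.
\]
Define algebra maps $\Theta_n$, and module maps $\Phi_n$ over them, by
\[
\Theta_n(x)=\sum_ix_i,\quad\Theta_n(z)=\sum_iz_i+dw_n,\quad
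\Phi_n(1)=1,\quad\Phi_n(v)=\sum_i\tilde v_i+w_n.
\]
These are chain maps, since $\Theta_n(x)$ and $\Theta_n(z)$ are cycles and
$d\Phi_n(v)=\Theta_n(z)$. Setting $p_l=1$ and $p_l=0$ in turn gives
\[
\del_l^0w_n=\Delta_lw_{n-1},\qquad
\del_l^1w_n=w_l\ot1+1\ot w_{n-l}+\Theta_l(x)\ot\Theta_{n-l}(x).
\]
So \eqref{eqn:faces} holds on $1,x,z,v$, and hence everywhere by
\eqref{eqn:key}. By Lemma \ref{lem:module}, $\theta$ is a multiplicative
DCSH-map and $\vp$ is a DCSH-module map. On generators, the only nonzero higher
homotopy is $\theta_2(z)=\vp_2(z)=\pm x\ot x$.

Since $w_1=0$, the map $\theta_1$ is a quasi-isomorphism of Hopf algebras. The
map $\vp_1$ restricts to $\theta_1$ on $H$. On $M/H$ it induces the map
$va\mapsto\tilde v\cdot\theta_1(a)$ to $C_*(E,G)$, which is a quasi-isomorphism
by the Wang isomorphism $\H_{*-2}G\cong\H_*(E,G)$. Thus $\vp$ is a
DCSH-resolution.

As $z$ acts by zero on $L=C_*Y$, we have $X=L\oplus(v\ot L)$ as complexes. Let
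$y$ be the identity vertex of $Y$. Choose a $1$-cocycle $\xi$ on $Y$ with
$\xi(xy)=1$, and extend it by zero to $X$. The quotient comultiplication of the
cycle $v\ot y$ is
\[
(v\ot y)\ot y+y\ot(v\ot y)+xy\ot xy.
\]
Hence $\xi^2(v\ot y)=\pm1$, and $[\xi]^2\ne0$.
\end{proof}

\begin{rmk}
The corrected comultiplication removes the offending term. With
$\bar y=y\ot1\ot y\in L^{[2]}$, the cycle $v\ot y$ lifts to the cycle
$v\ot(y,\bar y)-1\ot(0,w_2\cdot\bar y)$ of $Q_2$. Since $\del_1^1w_2=x\ot x$,
its comultiplication is $(v\ot y)\ot y+y\ot(v\ot y)$.
\end{rmk}

\appendix
\section{Moore's theorem}

For completeness we recall a standard proof of Moore's Theorem, which does not
require $G$ to be connected.

Choose a quasi-isomorphism $L'\to L$ of left $K$-modules with $L'$ semifree.
Then $N'\ot_KL'$ maps quasi-isomorphically to both $N'\ot_KL$ and $N\ot_KL'$,
compatibly with the maps to $C$. Write $E_U$ for the part of $E$ over an open
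subset $U$ of the base. It suffices to show that
\[
q_U:C_*E_U\ot_KL'\longrightarrow C_*(E_U\times_GY)
\]
is a quasi-isomorphism for all $U$.

If $E_U\cong U\times G$, the $K$-linear Eilenberg--Zilber quasi-isomorphism
$C_*U\ot K\to C_*E_U$ reduces $q_U$ to the composite
$C_*U\ot L'\to C_*U\ot L\to C_*(U\times Y)$, which is a quasi-isomorphism. The
source and target of $q_U$ have compatible Mayer--Vietoris sequences, because
$-\ot_KL'$ is exact and preserves quasi-isomorphisms. By induction, the claim
holds for finite unions of trivializing open sets. Both sides commute with
directed unions, so it holds for all $U$.

In the simplicial case, build the base by attaching simplices. The bundle pulls
back to a trivial one over each standard simplex and over its boundary, so the
same argument applies.

\end{document}
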